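\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Lattice points in narrow sectors, by duality]{The variance of lattice point counts in narrow sectors, by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lester, Waxman and Yesha on the variance of the number of lattice points in a randomly rotated smoothed sector. An elementary duality turns the intermediate regime into the regime of very narrow sectors, so that one computation gives both asymptotic formulas. The argument also covers the transition between slowly shrinking and intermediately narrow sectors.
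\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
This article gives a simpler proof of the formulas of Lester, Waxman and Yesha \cite{LWY} for the variance of a smoothed count of lattice points in a sector of radius $R$ and angle $\frac{\pi}{2K}$ whose direction is chosen at random.

Fix a real-valued $W\in C_c^\infty(0,\infty)$ and a real, even Schwartz function $f$, and let $R,K\ge1$. We identify $\mathbb R^2$ with $\mathbb C$, write $\theta_x$ for the argument of $x\neq0$, and put $\Lambda=\mathbb Z^2\setminus\{0\}$. With $e(t)=e^{2\pi it}$, our Fourier and Mellin transforms are
\[
\widehat h(\xi)=\int h(x)e(-x\cdot\xi)\,dx,\qquad \widetilde h(s)=\int_0^\infty h(x)x^{s-1}\,dx.
\]
Implied constants may depend on $W$, $f$ and on fixed exponents such as $\eta,\varepsilon,A,j,\sigma$, but on nothing else. The angular window is
\[
F_K(\theta)=\sum_{\ell\in\mathbb Z}f\Big(\frac{2K}{\pi}\Big(\theta+\frac{\pi\ell}{2}\Big)\Big)=\frac1K\sum_{k\in\mathbb Z}\widehat f\Big(\frac kK\Big)e^{4ik\theta},
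\]
and the count in the direction $\theta$ and its variance are
\[
N(\theta)=\sum_{\alpha\in\Lambda}F_K(\theta-\theta_\alpha)W\Big(\frac{|\alpha|^2}{R^2}\Big),\qquad
\Var(R,K)=\frac2\pi\int_0^{\pi/2}\big|N(\theta)-\langle N\rangle\big|^2\,d\theta,
\]
where $\langle N\rangle$ is the mean of $N$ over $[0,\pi/2]$.

\begin{theorem}[Lester, Waxman and Yesha {\cite[Theorem 1]{LWY}}]\label{thm:main}
Fix $\eta,\varepsilon,A>0$. With the constants $C_1,C_0,D_0$ of Appendix \ref{sec:constants}, the following hold.
\begin{enumerate}
\item If $1\le K<R^{1-\eta}$, then $\Var(R,K)=O(R^{-A})$.
\item If $R^{1+\eta}<K<R^{2-\eta}$, then
\[
\Var(R,K)=\frac{R^2}{K}\bigg(C_1\log\frac KR+C_0+O\Big(\frac{R^{1+\varepsilon}}{K}\Big)\bigg).
\]
\item If $K>R^{2+\eta}$, then
\[
\Var(R,K)=\frac{R^2}{K}\bigg(C_1\log R+D_0+O\Big(\frac{R^2}{K}+\frac1R\Big)\bigg).
\]
\end{enumerate}
\end{theorem}

Both main terms will come from the same sum. For $\alpha,\beta\in\Lambda$ write $\alpha\sim\beta$ if $\theta_\alpha\equiv\theta_\beta\pmod{\pi/2}$, and for $Y>0$ let
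\begin{equation}\label{eq:T}
T_W(Y)=\frac1{Y^2}\sum_{\alpha\sim\beta}W\Big(\frac{|\alpha|^2}{Y^2}\Big)W\Big(\frac{|\beta|^2}{Y^2}\Big).
\end{equation}
Part (3) involves $T_W$. Part (2) involves $T_{W^*}$, where
\[
W^*(x)=x^{-1}W(1/x)
\]
is again a real-valued function in $C_c^\infty(0,\infty)$. On the way to part (2) we obtain the following formula. It includes the transition $K\asymp R$, which is not treated in \cite{LWY}.

\begin{theorem}\label{thm:dual}
Fix $\eta>0$. If $1\le K<R^{2-\eta}$, then
\[
\Var(R,K)=\frac{R^2}{K}\bigg(\Psi\Big(\frac KR\Big)+O\Big(\frac{\log 2R}{R^2}\Big)\bigg),
\quad\text{where}\quad
\Psi(x)=\int_{\mathbb R}|\widehat f(u)|^2\,T_{W^*}\Big(\frac{2x|u|}{\pi}\Big)\,du.
\]
\end{theorem}

\subsection{Related results}
The only earlier proof of Theorem \ref{thm:main} that we know of is the original one. From \cite{LWY} we keep the opening steps (Parseval's identity, Poisson summation, and the deduction of part (1) from them), the observation that only pairs $\alpha\sim\beta$ contribute, and the use of the Epstein zeta-function to count these pairs. The smoothed count is modelled on that of Rudnick and Waxman \cite{RW} for Gaussian primes. They too use the spacing of lattice directions \cite[Lemma 2.1]{RW} to isolate the diagonal in very narrow sectors. For sectors with a fixed direction see Waxman and Yesha \cite{WY}. For the limiting distribution at the scale $K\asymp R^2$, which we do not consider, see Marklof and Str\"ombergsson \cite{MS}.

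Passing to a shorter dual sum and then keeping the diagonal is a standard way to compute a variance; see for instance \cite{FGKM,Carmichael}. Our duality, Lemma \ref{lem:dual}, is an asymptotic form of Hecke's functional equation \cite{Hecke} for the characters $e^{4ik\theta_\alpha}$. We prove it directly, by replacing $\sin t$ with $t$ in what is essentially Bessel's integral. This device is familiar from averages of Bessel functions over their order \cite[Lemma 5.8]{Iwaniec}, \cite[Section 8]{ILS}, and it also occurs at a later stage of the argument in \cite{LWY}. A related Bessel integral with a sharp cut-off is evaluated by Carmichael \cite[Section 3]{Carmichael} using Airy asymptotics.

\subsection{Initial manipulations}
Throughout, $g=|\widehat f|^2$. This is a non-negative Schwartz function, and $\int g=\int f^2$. Put
\[
\phi_k(x)=e^{4ik\theta_x}W(|x|^2),\qquad S(k)=\sum_{\alpha\in\Lambda}\phi_k(\alpha/R).
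\]
By Parseval's identity,
\begin{equation}\label{eq:parseval}
\Var(R,K)=\frac1{K^2}\sum_{k\ne0}g\Big(\frac kK\Big)|S(k)|^2.
\end{equation}
The functions $\phi_k$ are smooth and supported in a fixed annulus, and $\widehat\phi_k(0)=0$ for $k\neq0$. Poisson summation on $\mathbb Z^2$ therefore gives
\begin{equation}\label{eq:poisson}
S(k)=R^2\sum_{\alpha\in\Lambda}\widehat\phi_k(R\alpha)\qquad(k\ne0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}, part (1)]
Let $k\ne0$ and $j\ge3$. The partial derivatives of $\phi_k$ of order $j$ are $O(|k|^j)$, so $\widehat\phi_k(\xi)\ll(|k|/|\xi|)^j$. Hence $S(k)\ll R^2(|k|/R)^j$ by \eqref{eq:poisson}, and \eqref{eq:parseval} gives $\Var(R,K)\ll R^4(K/R)^{2j}\le R^{4-2j\eta}$. Now take $j$ large.
\end{proof}

\subsection{Discussion of the proof and organization of the paper}
In \cite{LWY} the terms of \eqref{eq:poisson} are written as Bessel transforms, and the square in \eqref{eq:parseval} is opened before they are evaluated. This calls for a summation formula for products of Bessel functions, and leads to a fourfold oscillatory integral which is localized and then expanded twice. The resulting main term is computed separately from that of part (3).

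We evaluate $\widehat\phi_k$ before squaring. Once the radial integral is done, this takes only the mean value theorem, and the error is uniform in $k$ and summable over the whole lattice. The outcome is that $S(k)$ is, up to normalization and an error $O(1/R)$, the same kind of sum with weight $W^*$ and radius $2|k|/(\pi R)$. For $|k|\asymp K$ the new radius is about $K/R$, and
\[
K<R^2\quad\Longleftrightarrow\quad K>(K/R)^2.
\]
So an intermediate sector is very narrow relative to the new radius, and the two lemmas that prove part (3) also prove part (2). No sum has to be truncated. The constant $C_0$ needs no residue computation of its own, since it comes from $D_0$ by changing the weight and the radius.

Section \ref{sec:prep} contains the duality and the reduction to pairs $\alpha\sim\beta$. In Section \ref{sec:main} we evaluate $T_W$. Theorem \ref{thm:dual} and part (2) of Theorem \ref{thm:main} are deduced in Section \ref{sec:two}, and part (3) in Section \ref{sec:three}. Apart from basic Fourier and Mellin analysis, we use only the classical facts about $\zeta(s)$ and $L(s,\chi_{-4})$ stated at the start of Section \ref{sec:main}.

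\section{Preparatory results}\label{sec:prep}

\subsection{Passing to the dual sum}
Let $U(r)=|r|W(r^2)$, an even function in $C_c^\infty(\mathbb R)$ that vanishes near $0$. For $k\in\mathbb Z$ define the finite sum
\[
S^*(k)=\sum_{\alpha\in\Lambda}\frac{e^{4ik\theta_\alpha}}{|\alpha|}\,U\Big(\frac{2k}{\pi R|\alpha|}\Big),
\]
so that $S^*(0)=0$. It is related to the weight $W^*$ by the identity
\begin{equation}\label{eq:UW}
\frac1{|\alpha|}U\Big(\frac{\pm Y}{|\alpha|}\Big)=\frac1YW^*\Big(\frac{|\alpha|^2}{Y^2}\Big)\qquad(Y>0).
\end{equation}

\begin{lemma}\label{lem:dual}
Uniformly for integers $k\ne0$, we have $S(k)/R=S^*(k)+O(R^{-2})$.
\end{lemma}

\begin{proof}
Let $\xi\in\mathbb R^2$ with $\lambda=|\xi|\ge1$. Use the signed polar coordinates $x=re^{i(\theta_\xi-\pi/2+t)}$, where $r\in\mathbb R$ and $|t|<\pi/2$. Then $dx=|r|\,dr\,dt$, $x\cdot\xi=\lambda r\sin t$ and $e^{4ik\theta_x}=e^{4ik(\theta_\xi+t)}$. Integrating over $r$ gives
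\[
\widehat\phi_k(\xi)=e^{4ik\theta_\xi}\int_{-\pi/2}^{\pi/2}\widehat U(\lambda\sin t)\,e^{4ikt}\,dt.
\]
In this range $|\sin t-t|\le|t|^3$, and every number between $\sin t$ and $t$ has absolute value at least $2|t|/\pi$. As $\widehat U$ is a Schwartz function, the mean value theorem shows that
\[
\int_{-\pi/2}^{\pi/2}\big|\widehat U(\lambda\sin t)-\widehat U(\lambda t)\big|\,dt\ll\int_{\mathbb R}\frac{\lambda|t|^3}{(1+\lambda|t|)^5}\,dt\ll\lambda^{-3}.
\]
Also $\int_{|t|>\pi/2}|\widehat U(\lambda t)|\,dt\ll\lambda^{-3}$. Neither bound involves $k$. Thus, by Fourier inversion,
\[
\widehat\phi_k(\xi)=e^{4ik\theta_\xi}\int_{\mathbb R}\widehat U(\lambda t)\,e^{4ikt}\,dt+O(\lambda^{-3})
=\frac{e^{4ik\theta_\xi}}{\lambda}\,U\Big(\frac{2k}{\pi\lambda}\Big)+O(\lambda^{-3}).
\]
Insert this in \eqref{eq:poisson} and use the convergence of $\sum_{\alpha\in\Lambda}|\alpha|^{-3}$.
\end{proof}

\subsection{Summing over frequencies}
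The following orthogonality relation is used in both part (2) and part (3).

\begin{lemma}\label{lem:orth}
Let $h$ be a Schwartz function on $\mathbb R$, let $\alpha,\beta\in\Lambda$, and let $j\ge2$ be an integer. Then
\[
\sum_{k\in\mathbb Z}h(k)e^{4ik(\theta_\alpha-\theta_\beta)}=1_{\alpha\sim\beta}\int_{\mathbb R}h(t)\,dt+O\big((|\alpha||\beta|)^j\,\|h^{(j)}\|_1\big),
\]
with an implied constant depending only on $j$.
\end{lemma}

\begin{proof}
Put $\vartheta=\frac2\pi(\theta_\alpha-\theta_\beta)$. By Poisson summation the left side is $\sum_{\ell\in\mathbb Z}\widehat h(\ell-\vartheta)$. A term with $\ell=\vartheta$ occurs exactly when $\alpha\sim\beta$, and it gives the main term. For the other terms we use $|\widehat h(\ell-\vartheta)|\le|\ell-\vartheta|^{-j}\|h^{(j)}\|_1$. Those with $|\ell-\vartheta|\ge1$ contribute $O(\|h^{(j)}\|_1)$. There are at most two with $0<|\ell-\vartheta|<1$, and for these
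\[
|\alpha||\beta|\sin\big(\tfrac\pi2(\vartheta-\ell)\big)=\Im\big(i^{-\ell}\alpha\overline\beta\big)
\]
is a non-zero integer, so that $|\ell-\vartheta|^{-1}\le\frac\pi2|\alpha||\beta|$.
\end{proof}

\subsection{Reducing to the diagonal}
We now apply Lemma \ref{lem:orth} to the dual sum.

\begin{lemma}\label{lem:meansquare}
Fix $\eta,A>0$. If $1\le K<R^{2-\eta}$, then
\[
Q:=\frac1K\sum_{k\in\mathbb Z}g\Big(\frac kK\Big)|S^*(k)|^2=\Psi\Big(\frac KR\Big)+O(R^{-A}).
\]
\end{lemma}

\begin{proof}
Opening the square gives
\[
Q=\frac1K\sum_{\alpha,\beta\in\Lambda}\sum_{k\in\mathbb Z}h_{\alpha,\beta}(k)e^{4ik(\theta_\alpha-\theta_\beta)},\qquad
h_{\alpha,\beta}(t)=\frac{g(t/K)}{|\alpha||\beta|}\,U\Big(\frac{2t}{\pi R|\alpha|}\Big)U\Big(\frac{2t}{\pi R|\beta|}\Big).
\]
On the support of $h_{\alpha,\beta}$ we have $|t|\asymp R|\alpha|\asymp R|\beta|$. In particular $\sum_{\alpha,\beta}|h_{\alpha,\beta}(t)|\ll t^2g(t/K)$, which justifies interchanging sums and integrals. Apply Lemma \ref{lem:orth} to each pair. By \eqref{eq:UW} and \eqref{eq:T}, the main terms add up to
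\[
\frac1K\int_{\mathbb R}\sum_{\alpha\sim\beta}h_{\alpha,\beta}(t)\,dt
=\frac1K\int_{\mathbb R}g\Big(\frac tK\Big)T_{W^*}\Big(\frac{2|t|}{\pi R}\Big)\,dt=\Psi\Big(\frac KR\Big).
\]

It remains to sum the errors. Let $0\le\nu\le j$. Since $g$ is a Schwartz function, the $\nu$th derivative of $g(t/K)$ is $\ll|t|^{-\nu}(K/|t|)^{j+4}$. On the support of $h_{\alpha,\beta}$, the $\nu$th derivative of either factor involving $U$ is $\ll|t|^{-\nu}$. By Leibniz's rule,
\[
(|\alpha||\beta|)^j\,\|h_{\alpha,\beta}^{(j)}\|_1\ll|\alpha|^{2j-2}(R|\alpha|)^{1-j}\Big(\frac{K}{R|\alpha|}\Big)^{j+4}=\frac{KR^3}{|\alpha|^5}\Big(\frac K{R^2}\Big)^{j+3}.
\]
For each $\alpha$ there are $O(|\alpha|^2)$ points $\beta$ with $h_{\alpha,\beta}\not\equiv0$. The total error in $Q$ is therefore
\[
\ll R^3\Big(\frac K{R^2}\Big)^{j+3}\sum_{\alpha\in\Lambda}|\alpha|^{-3}\ll R^{3-\eta(j+3)},
\]
which is $O(R^{-A})$ for large $j$.
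\end{proof}

\section{Evaluation of the main term}\label{sec:main}

Let $\chi_{-4}$ be the non-principal character modulo $4$. For $\Re s>0$ we have the classical identity
\[
Z(s):=\sum_{\delta\in\Lambda\text{ primitive}}\frac1{|\delta|^{2+s}}=\frac{4\zeta(1+\frac s2)L(1+\frac s2,\chi_{-4})}{\zeta(2+s)}.
\]
The functions $\zeta(w)$ and $L(w,\chi_{-4})$ grow at most polynomially in vertical strips, and $1/\zeta(w)\ll\log^7(2+|\Im w|)$ for $\Re w\ge1$ (see \cite[Section 3.6]{Titchmarsh}). So in $|\Re s|\le1$ the function $Z$ is holomorphic apart from a simple pole at $0$, and has polynomial growth. The values $L(1,\chi_{-4})=\pi/4$ and $\zeta(2)=\pi^2/6$ and the expansion $\zeta(1+s)=1/s+\gamma+O(|s|)$ give
\begin{equation}\label{eq:Z}
Z(s)=\frac{12}\pi\bigg(\frac1s+\frac\gamma2+\frac{2L'(1,\chi_{-4})}{\pi}-\frac{6\zeta'(2)}{\pi^2}+O(|s|)\bigg)\qquad(s\to0).
\end{equation}

The constants $c_i$ below are those of Appendix \ref{sec:constants}. We allow $Y$ to be small in the next lemma, because it will be integrated over $Y$.

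\begin{lemma}\label{lem:T}
Fix $0<\sigma\le1$. For all $Y>0$,
\[
T_W(Y)=\frac{48}\pi\big(c_2\log Y+c_6\big)+O(Y^{-\sigma}).
\]
\end{lemma}

\begin{proof}
Each pair $\alpha\sim\beta$ can be written in exactly one way as $\alpha=m\delta$, $\beta=i^bn\delta$, with $\delta$ primitive, $m,n\ge1$ and $0\le b<4$. Hence
\[
T_W(Y)=4\sum_{\delta\text{ primitive}}\frac{a(|\delta|/Y)^2}{|\delta|^2},\qquad\text{where}\quad a(x)=x\sum_{m\ge1}W(m^2x^2).
\]
The function $a$ is smooth and bounded on $(0,\infty)$ and vanishes for large $x$. So its Mellin transform, and the Mellin transform $M$ of $a^2$, converge for $\Re s>0$. Termwise integration gives
\begin{equation}\label{eq:a}
\widetilde a(s)=\zeta(1+s)\int_0^\infty W(u^2)u^s\,du=\frac12\,\zeta(1+s)\,\widetilde W\Big(\frac{1+s}2\Big).
\end{equation}
Thus $\widetilde a$ continues to $\mathbb C$ and decays rapidly in vertical strips. Its only possible singularity is a simple pole at $0$, with residue $I=\int_0^\infty W(u^2)\,du$.

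Let $0<c<\Re s<4$. Apply Mellin inversion to one factor of $a^2$, and then move the line of integration to the right, past the pole at $z=s$:
\[
M(s)=\frac1{2\pi i}\int_{(c)}\widetilde a(z)\widetilde a(s-z)\,dz=I\,\widetilde a(s)+\frac1{2\pi i}\int_{(4)}\widetilde a(z)\widetilde a(s-z)\,dz.
\]
The last term is holomorphic for $\Re s<4$. It decays rapidly in $|\Re s|\le1$, since one of $|\Im z|$ and $|\Im(s-z)|$ is at least $|\Im s|/2$. At $s=0$ it equals $c_4/2$, by \eqref{eq:a} and the substitution $z\mapsto2z$. Expanding $I\,\widetilde a(s)$ by \eqref{eq:a}, we get
\begin{equation}\label{eq:M}
M(s)=\frac{c_2}s+\gamma c_2+c_3+\frac{c_4}2+O(|s|)\qquad(s\to0).
\end{equation}

Mellin inversion for $a^2$ now gives
\[
T_W(Y)=\frac1{2\pi i}\int_{(1)}4M(s)Z(s)Y^s\,ds.
\]
Move the line to $\Re s=-\sigma$, where the integral is $O(Y^{-\sigma})$. The only pole crossed is at $s=0$, and by \eqref{eq:Z} and \eqref{eq:M} the residue there is $\frac{48}\pi(c_2\log Y+c_6)$.
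\end{proof}

\section{The proofs of Theorem \ref{thm:dual} and Theorem \ref{thm:main}, part (2)}\label{sec:two}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
The weights $g(k/K)/K$ have total mass $O(1)$. So \eqref{eq:parseval}, Lemma \ref{lem:dual} and the triangle inequality in the corresponding weighted $\ell^2$ space give
\[
\Big(\frac K{R^2}\Var(R,K)\Big)^{1/2}=Q^{1/2}+O(R^{-2}).
\]
The sum $T_{W^*}(Y)$ vanishes for small $Y$, so Lemma \ref{lem:T}, applied to $W^*$, shows that $T_{W^*}(Y)\ll\log(2+Y)$ for all $Y>0$. By Lemma \ref{lem:meansquare}, then, $Q=\Psi(K/R)+O(R^{-2})\ll\log2R$. The theorem follows on squaring.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part (2)]
The substitution $x\mapsto1/x$ gives $\widetilde{W^*}(s)=\widetilde W(1-s)$. Since $c_2=\frac14\widetilde W(\frac12)^2$ and $c_3=\frac18\widetilde W(\frac12)\widetilde W'(\frac12)$, replacing $W$ by $W^*$ preserves $c_2$ and changes the sign of $c_3$. It also preserves the integrand that defines $c_4$. Lemma \ref{lem:T} for $W^*$ therefore reads
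\[
T_{W^*}(Y)=\frac{48}\pi\big(c_2\log Y+c_6-2c_3\big)+O(Y^{-1+\varepsilon}),
\]
where we assume, as we may, that $\varepsilon<1$. Put $Y=2x|u|/\pi$ and integrate against $g(u)\,du$. As $\frac{48}\pi\int g=c_1$ and $g(u)|u|^{-1+\varepsilon}$ is integrable, we obtain
\begin{align*}
\Psi(x)&=c_1c_2\log\frac{2x}\pi+\frac{48}\pi c_2\int_{\mathbb R}g(u)\log|u|\,du+c_1(c_6-2c_3)+O(x^{-1+\varepsilon})\\
&=C_1\log x+C_0+O(x^{-1+\varepsilon}).
\end{align*}
Insert this in Theorem \ref{thm:dual}. Because $K<R^2$, both $(K/R)^{-1+\varepsilon}$ and $R^{-2}\log2R$ are $O(R^{1+\varepsilon}/K)$.
\end{proof}

\section{Very narrow sectors}\label{sec:three}

In this regime Lemma \ref{lem:orth} applies to $S(k)$ itself.

\begin{proof}[Proof of Theorem \ref{thm:main}, part (3)]
Since $S(0)\ll R^2$, adding the term $k=0$ to \eqref{eq:parseval} costs $O(R^4/K^2)$. Open the square and apply Lemma \ref{lem:orth} with $h(t)=g(t/K)$, for which $\int h=K\int f^2$ and $\|h^{(j)}\|_1\ll K^{1-j}$. There are $O(R^4)$ pairs $\alpha,\beta$ with non-zero weight, and each has $|\alpha||\beta|\ll R^2$. Hence
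\[
\Var(R,K)=\frac{R^2}K\,T_W(R)\int_{\mathbb R}f(x)^2\,dx+O\Big(\frac{R^4}{K^2}\big(1+R^{2j}K^{1-j}\big)\Big).
\]
For $K>R^{2+\eta}$ and $j\ge1+2/\eta$ we have $R^{2j}K^{1-j}\le R^{2-\eta(j-1)}\le1$. Lemma \ref{lem:T} with $\sigma=1$ now gives the result.
\end{proof}

\appendix

\section{Constants}\label{sec:constants}

The constants have the same names and values as in \cite[Appendix A]{LWY}. With $\gamma$ denoting Euler's constant, they are
\begin{align*}
c_1&=\frac{48}\pi\int_{\mathbb R}f(x)^2\,dx,\\
c_2&=\Big(\int_0^\infty W(u^2)\,du\Big)^2,\\
c_3&=\int_0^\infty W(u^2)\,du\int_0^\infty W(u^2)\log u\,du,\\
c_4&=\frac1{2\pi i}\int_{(2)}\widetilde W\big(\tfrac12+s\big)\widetilde W\big(\tfrac12-s\big)\zeta(1+2s)\zeta(1-2s)\,ds,\\
c_5&=c_1c_2\log\frac2\pi+\frac{48}\pi c_2\int_{\mathbb R}|\widehat f(u)|^2\log|u|\,du-2c_1c_3,\\
c_6&=c_2\Big(\frac{3\gamma}2+\frac{2L'(1,\chi_{-4})}\pi-\frac{6\zeta'(2)}{\pi^2}\Big)+c_3+\frac{c_4}2,
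\end{align*}
and
\[
C_1=c_1c_2,\qquad D_0=c_1c_6,\qquad C_0=D_0+c_5.
\]

\end{document}
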